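# Loss of spin memory in a random XY model with power-law hopping: Breakdown beyond the constraint α < 3d/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spins 1/2 in a random field of width $W$, coupled in $d$ dimensions by a flip-flop interaction $\tilde V R^{-\alpha}$, are considered at strong disorder. Resonance counting predicts that localization survives for $\alpha>3d/2$, apart from a conjectured rare-region instability on superpolynomial scales. We prove that for every $\alpha>3d/2$ spin memory can already fail on polynomial scales. All but a vanishing fraction of the spins are completely reversed within a time $\tilde V^{-1}(W/\tilde V)^{3\alpha/d+\eta}$, for any $\eta>0$, from a suitable product state with a bounded number of up spins. Consequently no conserved operator is close to $S^z$ in operator norm. The reversal is a distant flip-flop, tuned to resonance by the induced Ising interaction with spectator spins. Conversely, for $\alpha>d$ no initial state loses the memory of a typical spin before the time $\tilde V^{-1}(W/\tilde V)^{2\alpha/d-\eta}$. Both bounds are uniform in the system size and need no assumption about level statistics or thermalization.

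## I. INTRODUCTION

In a many-body localized system each spin keeps a record of its initial orientation forever [2]. At strong disorder this is usually expressed through local integrals of motion, conserved operators that differ little from the operators $S^z$ [3]. Such an operator protects a spin whatever the other spins do, which is the property wanted in a quantum memory.

Interactions decaying as $R^{-\alpha}$ work against localization. When Ising and hopping terms are both present, interacting resonant pairs are expected to destroy it for $\alpha<2d$ [4]. Burin [1] showed that the pure XY model acquires an Ising interaction $\propto R^{-2\alpha}$ in the third order. He concluded that delocalization occurs for $\alpha<3d/2$, and that localization can be attained for $\alpha>3d/2$. Including spin quartets changes the size scaling but not this constraint [5]. The model has also been studied by exact diagonalization [6].

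For rapidly decaying couplings the accepted instability is an avalanche started by a rare thermal region [7–9]. That argument assumes eigenstate thermalization in the growing region and requires lengths and times $\exp[c\ln^2(W/\tilde V)]$ [8]. All these results are scaling arguments or numerics. The closest rigorous results concern localization [10] and slow dynamics [11] with short-range interactions, or eigenfunction decay for a fixed number of particles with power-law hopping [12].

Here we prove that, throughout the range $\alpha>3d/2$, a typical spin has no integral of motion close to it, and that its worst-case memory time is a power of $W/\tilde V$. The mechanism is the following. Through the induced Ising interaction, the frequency of a spin depends on its neighbors within a window of order $\tilde V^3/W^2$. Among slightly more than $(W/\tilde V)^3$ spins, one has its frequency in that window. A bounded number of spectators can be placed in so many ways that one placement matches the two frequencies to within their direct coupling. The work lies in controlling the dynamics to that accuracy while other resonances are present. The initial states are special, and we do not claim that typical infinite-temperature states thermalize.

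That other spins can shift a transition into resonance is the idea behind spectral diffusion [13] and configuration-dependent resonances [14]. We also borrow fractional moments [15], spectral averaging and second-moment counting of resonances [16], and iterated Schrieffer–Wolff transformations as in Refs. [10,11].

Section II gives the model and the two theorems. Dressed states and their Ising interaction are treated in Sec. III. The loss of memory is proved in Sec. IV and the converse bound in Sec. V. Section VI concludes.

## II. MODEL

We set $W=1$ and $g=\tilde V/W$. On a finite set $\Lambda\subset\mathbb Z^d$ containing the origin,

$$H=\sum_x\phi_xn_x+g\sum_{x\ne y}v_{xy}S_x^+S_y^-,\qquad n_x=S^z_x+\tfrac12 . \tag{1}$$

The fields $\phi_x$ are independent and uniform on $(-1/2,1/2)$. The couplings are non-random, real and symmetric, have arbitrary signs, and satisfy

$$v_{\min}|x-y|^{-\alpha}\le|v_{xy}|\le|x-y|^{-\alpha},\qquad v_{\min}>0.$$

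An up spin is called a magnon, and $|X\rangle$ is the product state with magnons on the set $X$.

**Theorem 1.** *Let $\alpha>3d/2$, let $\eta>0$ be sufficiently small, and put $R=g^{-(3+\eta)/d}$. There are an integer $m$ and $c>0$ such that the following holds for all small $g$ and all $\Lambda$ containing the ball of radius $2R$. With probability at least $1-g^c$ there are a set $\sigma$ of $m$ sites with $0<|k|\le g^{-\eta}$ and a site $j$ with $R\le|j|\le2R$ such that*

$$|\langle\sigma\cup\{j\}|e^{-iHt}|\sigma\cup\{0\}\rangle|\ge1-g^c,\qquad t=\frac{\pi}{2g|v_{0j}|}. \tag{2}$$

The time in Eq. (2) is of order $g^{-1-(3+\eta)\alpha/d}$. During this time $\langle S_0^z\rangle$ changes by $1-O(g^c)$, while a conserved operator keeps its expectation value. Therefore, on the same event,

$$[A,H]=0\quad\Longrightarrow\quad\|A-S_0^z\|\ge\tfrac12-O(g^c). \tag{3}$$

Asymptotically, no conserved operator, local or not, approximates $S_0^z$ better than $A=0$.

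**Theorem 2.** *Let $\alpha>d$ and $\eta>0$. There is $c>0$ such that, for all small $g$ and all $\Lambda$, with probability at least $1-g^c$,*

$$\|S_0^z(t)-S_0^z\|\le g^c\quad\text{for all }|t|\le g^{-1-2\alpha/d+\eta}.$$

Below, $\lesssim$ hides constants independent of $g$ and $\Lambda$, and $o(1)$ means $O(g^c)$ for some $c>0$.

For Theorem 1 the parameters are chosen in the following order. First take $s$ with

$$\frac d\alpha<s<\frac23,\qquad \frac4s>\frac54+\frac{(3+\eta)\alpha}d .$$

This is possible for small $\eta$ because $\alpha/d>3/2$. Next take a small $\kappa\in(0,\eta)$, an integer $m$ with $\kappa dm>5/4+(3+\eta)\alpha/d$, and finally a small $\nu>0$. An exponent $O(\nu)$ is a multiple of $\nu$ that depends only on $s$. Put $n=m+1$, $\ell=g^{-\kappa}$, $\vartheta=1/\lceil g^{-2+3\nu}\rceil$, and

$$\delta=60n\vartheta,\qquad \varepsilon_0=g^{1-\nu}\delta^{1/s},\qquad \varepsilon=gR^{-\alpha},\qquad \gamma=g^{1/4}\varepsilon .$$

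Here $\varepsilon$ is the size of the direct coupling and $\gamma$ is the accuracy of tuning. Our choices give

$$\varepsilon_0^2/\vartheta=g^{4/s-O(\nu)}=o(1)\,\gamma . \tag{4}$$

## III. DRESSED STATES AND INDUCED ISING INTERACTION

### A. Small denominators

We expand in the hopping and stop each branch of the expansion when its denominators become dangerous. In this subsection $0<s<1$ and $g^2/\delta\le g^\nu$. Choose an odd $M$ so large that $(g^2/\delta)^{s(M-1)/2}\le\delta$.

A sequence $\Delta_1,\Delta_2,\dots$ *stops* at the first index $k$ at which one of the following holds:

1. $|\Delta_k|\le\delta$;
2. $k\ge3$ is odd and $|\Delta_{k-2}\Delta_{k-1}|\le\delta$;
3. $k=M$.

Put $w_k=\prod_{i<k}g/|\Delta_i|$. Let $\bar w_k=w_k/|\Delta_k|$ if the sequence has not stopped up to and including $k$, and $\bar w_k=0$ otherwise.

**Lemma 1.** *Suppose the $\Delta_i$ are bounded random variables with $\mathbb P(\Delta_i\in I)\lesssim|I|$ and $\mathbb P(\Delta_i\in I,\Delta_{i+1}\in I')\lesssim|I||I'|$ for intervals of length at least $\delta$. Then*

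$$\mathbb E[w_k^s;\ \text{stop at }k]\lesssim\delta\ln(1/\delta),\qquad \bar w_k\le\frac1{g\delta},\qquad\mathbb E\bar w_1^s\lesssim1 .$$

*If $s\le2/3$, then also $\mathbb E\bar w_k^s\lesssim g^s$ for $k\ge2$.*

*Proof.* Group the factors of $w_k$ in pairs $(1,2),(3,4),\dots$. A pair that has passed test 2 contributes at most $g^2/\delta<1$. Expectations are estimated by splitting the range $|\Delta_i|>\delta$ into dyadic intervals. There are three kinds of stop.

- At even $k$ we have $|\Delta_k|\le\delta$ and $w_k\le g/|\Delta_{k-1}|$. The contribution is $\lesssim g^s\delta$.
- At a stop by test 2 we have $w_k\le g^2/|\Delta_{k-2}\Delta_{k-1}|$. The contribution is $\lesssim g^{2s}\delta^{1-s}\ln(1/\delta)$.
- At any other odd $k$ we have $w_k\le(g^2/\delta)^{(k-1)/2}$, and either $|\Delta_k|\le\delta$ or $k=M$. The contribution is $\lesssim\delta$.

Next, $\bar w_k\le1/|\Delta_k|$ for odd $k$ and $\bar w_k\le g/|\Delta_{k-1}\Delta_k|$ for even $k$. This gives the remaining claims, except the last one for odd $k\ge3$. In that case

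$$\bar w_k^s\le g^{2s}|\Delta_{k-1}|^{-s}\big(|\Delta_{k-2}|^{-2s}+|\Delta_k|^{-2s}\big).$$

Since $2s-1\le s/2$, the expectation is $\lesssim g^{2s}\delta^{-s/2}\le g^s$. ∎

### B. Construction of dressed states

Cut the range of the fields into cells of length $\vartheta$. Write $\phi_x=\hat\phi_x+\xi_x$, where $\hat\phi_x$ is the center of the cell. All $\hat\phi_x$ and $\xi_x$ are independent.

A *candidate* is a pair $(\sigma,j)$, where $\sigma$ is an $m$-element subset of $\mathcal K=\{0<|k|\le\ell\}$ and $R\le|j|\le2R$. Fix a candidate and condition on $\hat\phi_j=\hat\phi_0$. Put $X_0=\sigma\cup\{0\}$ and $X_1=\sigma\cup\{j\}$.

We work in the $n$-magnon sector. Let $H^\circ$ be $H$ without the bond $(0,j)$, and let $gT$ be its hopping matrix. Let $Q$ project onto all configurations $Y\ne X_0,X_1$. Write the energy as $E=\sum_{x\in X_0}\hat\phi_x+e$. Then

$$K:=Q(H^\circ-E)Q=\Delta+p+gQTQ,$$

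$$\Delta_Y=\sum_{y\in Y}\hat\phi_y-\sum_{x\in X_0}\hat\phi_x,\qquad p_Y=\sum_{y\in Y}\xi_y-e .$$

We allow complex $\xi$ and $e$ in the polydisc $|\xi_x|\le10\vartheta$, $|e|\le20n\vartheta$, where $|p_Y|\le\delta/2$. The product $(\cdot,\cdot)$ is bilinear, and $K$ is symmetric with respect to it.

Define $u_x=2$ on $\sigma$, $u_0=u_j=1$, and $u_x=0$ elsewhere. Every $Y\ne X_0,X_1$ satisfies

$$\mathcal N_Y:=\sum_{x\in X_0}u_x-\sum_{y\in Y}u_y\ge1 . \tag{5}$$

After $\hat\phi_j$ is identified with $\hat\phi_0$, each $\Delta_Y$ is a linear form with coefficients $0,\pm1$. By Eq. (5), no form vanishes and no two are opposite. Configurations joined by $T$ have different forms, because the bond $(0,j)$ is absent. Their forms are therefore linearly independent, and Lemma 1 applies along every path.

Starting from $f_i=gQT|X_i\rangle$, $i=0,1$, substitute

$$|Y\rangle=\frac{K|Y\rangle-gQT|Y\rangle}{\Delta_Y+p_Y}$$

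repeatedly, until the sequence $\Delta_{Y_1},\Delta_{Y_2},\dots$ of each branch stops. A path $\pi=(X_i,Y_1,\dots,Y_k)$ acquires the amplitude

$$a_\pi=(-1)^{k-1}g^k\,\frac{T_{X_iY_1}\cdots T_{Y_{k-1}Y_k}}{\prod_{h<k}(\Delta_{Y_h}+p_{Y_h})},\qquad |a_\pi|\lesssim gv_\pi w_k,$$

where $v_\pi$ is the product of the $|v_{xy}|$ along $\pi$. The result is the exact identity

$$K\chi_i=r_i-f_i, \tag{6}$$

$$\chi_i=-\sum_{\pi\text{ not stopped}}\frac{a_\pi|Y_k\rangle}{\Delta_{Y_k}+p_{Y_k}},\qquad r_i=\sum_{\pi\text{ stopping at }Y_k}a_\pi|Y_k\rangle .$$

Which paths stop depends only on $\hat\phi$, so $\chi_i$ and $r_i$ are analytic in the polydisc.

Let $\rho_{xy}=1/(\hat\phi_x-\hat\phi_y)$ if the denominator exceeds $\delta$ in modulus, and $\rho_{xy}=0$ otherwise. Denote by $X-x+y$ the configuration obtained by moving a magnon from $x$ to $y$. The first-order vector $\chi_i^0$ has components $gv_{xy}\rho_{xy}$ on the configurations $X_i-x+y$ and no others.

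Define $\Theta_{ik}=(f_i,\chi_k)+(\chi_i,r_k)$. Whenever $K$ is invertible, Eq. (6) gives

$$-(f_i,K^{-1}f_k)=\Theta_{ik}-(r_i,K^{-1}r_k). \tag{7}$$

**Lemma 2.** *Given $\hat\phi_j=\hat\phi_0$, with probability $1-o(1)$ the following hold throughout the polydisc, for $i=0,1$:*

$$\|\chi_i\|_1\le g^{1-\nu},\qquad\|\chi_i-\chi_i^0\|_1\le g^{2-3\nu},$$

$$\sum_Y\sup|r_i(Y)|^s\le\varepsilon_0^s,\qquad|\Theta_{01}|,|\Theta_{10}|\le g^{2-\nu}R^{-\alpha}.$$

*Proof.* Since $\alpha s>d$, we have $\sum_\pi v_\pi^s\lesssim1$. Use the subadditivity of $|\cdot|^s$ and Lemma 1. The expectations of $\sup\|\chi_i\|_1^s$, of $\sup\|\chi_i-\chi^0_i\|_1^s$ and of the third quantity are then bounded by constants times $g^s$, $(g\delta^{1/2})^s$ and $g^s\delta\ln(1/\delta)$. For the second bound we also used that dropping $p$ in a one-step path costs $\lesssim gv_\pi\delta/\Delta^2$, whose $s$-th moment is $\lesssim(gv_\pi)^s\delta^{s/2}$.

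Each term of $\Theta_{01}$ or $\Theta_{10}$ is a path of at most $2M$ hops between $X_0$ and $X_1$. The magnon that ends at $j$ must make a hop of length $\gtrsim R$, and this hop is determined by its starting site and its other hops. Hence the sum of $v_\pi^s$ over such paths is $\lesssim R^{-\alpha s}$. In $(\chi_i,r_k)$ use $\bar w\le1/(g\delta)$ for the first factor. This gives

$$\mathbb E\sup|\Theta_{ik}|^s\lesssim\big[g^{2s}+g^s\delta^{1-s}\ln(1/\delta)\big]R^{-\alpha s}\lesssim g^{2s}R^{-\alpha s},\qquad i\neq k,$$

because $s<2/3$. Markov's inequality completes the proof. ∎

We call a candidate *regular* if $\hat\phi_j=\hat\phi_0$ and the bounds of Lemma 2 hold. This depends only on $\hat\phi$.

For a regular candidate $|\Theta_{ii}|\lesssim g^{2-\nu}\ll\vartheta$. By Rouché's theorem the equation

$$e=\sum_{x\in X_i}\xi_x+\Theta_{ii}(\xi,e)$$

has a unique solution $e_i(\xi)=\sum_{x\in X_i}\xi_x+\Theta_i(\xi)$. It is analytic, and real for real $\xi$. By Cauchy's estimate, on $|\xi_x|\le8\vartheta$ the function $\Theta_i$ is Lipschitz in the maximum norm with constant $O(g^{2\nu})$.

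The detuning of the transition $X_0\to X_1$ is

$$F=e_1-e_0=\xi_j-\xi_0+\Theta_1-\Theta_0 . \tag{8}$$

A regular candidate is *tuned* if $|F|\le\gamma$.

### C. Induced Ising interaction

We now show that different spectator sets are rarely tuned together. Put

$$\tau_0=\ell^{-3d},\qquad\tau=\ell^{-\alpha-5d},\qquad\ell_1=\ell^{7+\alpha/d}.$$

A site $l$ with $\ell_1\le|l|\le2\ell_1$ is a *probe* of $k\in\mathcal K$ if $\tau\le|\hat\phi_l-\hat\phi_k|\le2\tau$.

Let $\mathcal G$ be the event that the $\hat\phi_x$ with $x\in\mathcal K\cup\{0\}$ are pairwise at least $\tau_0$ apart and that every $k\in\mathcal K$ has a probe. Each $k$ has $\gtrsim\ell^{2d}$ probes on average, so $\mathbb P(\mathcal G)=1-o(1)$.

**Lemma 3.** *For $\sigma\ne\sigma'$,*

$$\mathbb P\big(\mathcal G;\ (\sigma,j)\text{ and }(\sigma',j)\text{ are tuned}\big)\lesssim\gamma^2g^{-3}\ell_1^{2\alpha+d}.$$

*Proof.* Choose $k\in\sigma\setminus\sigma'$. At the cost of a factor $O(\ell_1^d)$, fix a probe $l$ of $k$ and the parity of the cell containing $\phi_l$. Fix all fields except $\phi_l$ and $\phi_j$. Compare two samples in the event, marking the second by a tilde, and put $h_l=\phi_l-\tilde\phi_l$ and $h_j=\phi_j-\tilde\phi_j$.

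*Step 1: change of the detuning.* Let $\Phi_i=|X_i\rangle+\chi_i$, evaluated at $e=e_i$, and let $E_i$ be the corresponding energy. By Eq. (6),

$$(H^\circ-E_i)\Phi_i=r_i-(\chi_i,r_i)|X_i\rangle+(f_{1-i},\chi_i)|X_{1-i}\rangle .$$

Pair this with $\tilde\Phi_i$ and subtract the same identity with the samples exchanged:

$$(E_i-\tilde E_i)(\tilde\Phi_i,\Phi_i)=h_l(\tilde\chi_i,n_l\chi_i)+h_j(\tilde\Phi_i,n_j\Phi_i)-(\tilde\chi_i-\chi_i,\,r_i+\tilde r_i).$$

The last term is $\lesssim g^{1-\nu}\varepsilon_0(|h_l|+|h_j|)/\vartheta$. If $\phi_l$ and $\tilde\phi_l$ share a cell, this is Cauchy's estimate. Otherwise it follows from Lemma 2, since equal parity forces $|h_l|\ge\vartheta$. Therefore

$$F-\tilde F=h_j\big[1+O(g^{2-2\nu})\big]+h_l\big[\Gamma_\sigma+O(g^{4-4\nu}+g^{2/s-O(\nu)})\big], \tag{9}$$

where

$$\Gamma_\sigma=(\tilde\chi_1,n_l\chi_1)-(\tilde\chi_0,n_l\chi_0)=O(g^{2-2\nu}).$$

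*Step 2: occupation of the probe.* Take the component of Eq. (6) on $X_i-x+l$. Its denominator is at least $\tau$ in modulus, and Lemma 2 allows us to replace $T\chi_i$ by $T\chi_i^0$. Two kinds of second-order process contribute. Either the magnon at $x$ reaches $l$ through an empty site, or another magnon moves to $l$ and is replaced by the one from $x$. Together they give

$$\chi_i(X_i-x+l)=g\rho_{xl}\Big[v_{xl}+gJ_x+g\!\sum_{y\in X_i\setminus\{x\}}\!v_{xy}v_{yl}(\rho_{yl}-\rho_{xy})\Big]+O(g^{3-O(\nu)}\tau^{-2}).$$

Here $J_x=\sum_{y\ne x,l}v_{xy}\rho_{xy}v_{yl}$. It is the same for both samples and both spectator sets, and $|J_x|\lesssim g^{-\nu}+\tau_0^{-1}$.

On all other configurations containing $l$ the vector $\chi_i^0$ vanishes, so these contribute $O(g^{4-6\nu})$ to $(\tilde\chi_i,n_l\chi_i)$. Hence

$$(\tilde\chi_i,n_l\chi_i)=\sum_{x\in X_i}a_x+\sum_{\{x,y\}\subset X_i}b_{xy}+O(g^{4-O(\nu)}\tau^{-4}),$$

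with

$$a_x=g^2\rho_{xl}\tilde\rho_{xl}\,v_{xl}(v_{xl}+2gJ_x),$$

$$b_{xy}=g^3v_{xy}v_{xl}v_{yl}\big[\rho_{xl}\tilde\rho_{xl}(\rho_{yl}+\tilde\rho_{yl}-2\rho_{xy})+(x\leftrightarrow y)\big].$$

For equal samples, $b_{xy}$ is the derivative with respect to $\hat\phi_l$ of $4g^3v_{xy}v_{xl}v_{yl}\rho_{xl}\rho_{yl}$. This is the third-order Ising coupling of Ref. [1], assisted by the spin $l$.

Terms involving $j$ contain $|v_{jl}|\lesssim R^{-\alpha}\le g^4$ and are negligible. Terms involving only spectators cancel in $\Gamma_\sigma$. Thus

$$\Gamma_\sigma-\Gamma_{\sigma'}=\sum_{y\in\sigma'\setminus\sigma}b_{0y}-\sum_{y\in\sigma\setminus\sigma'}b_{0y}+O(g^{4-O(\nu)}\tau^{-4}).$$

*Step 3: the probed spectator dominates.* For $y=k$ the bracket in $b_{0y}$ equals $4\rho_{0k}\rho_{kl}\tilde\rho_{kl}[1+o(1)]$, because $\tau/\tau_0^2=\ell^{d-\alpha}$. So

$$|b_{0k}|\gtrsim g^3|v_{0l}v_{kl}|\,\ell^{-\alpha}\tau^{-2}.$$

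For $y\ne k$ we have $|b_{0y}|\lesssim g^3|v_{0l}v_{kl}|\tau_0^{-3}$, which is smaller by a factor $\ell^{-\alpha-d}$. For small $\kappa$ and $\nu$ it follows that

$$|\Gamma_\sigma-\Gamma_{\sigma'}|\gtrsim g^3\ell_1^{-2\alpha}.$$

Since $2/s>3$, this also exceeds the error in the coefficient of $h_l$ in Eq. (9).

*Step 4: the area of the event.* All four detunings are at most $\gamma$ in modulus. Equation (9) first gives $|h_j|\lesssim\gamma+g^{2-2\nu}|h_l|$. Subtracting Eq. (9) for $\sigma'$ from that for $\sigma$ then gives $|h_l|\lesssim\gamma g^{-3}\ell_1^{2\alpha}$. At fixed $\phi_l$, the allowed values of $\phi_j$ lie in an interval of length $\lesssim\gamma$. The event therefore has area $\lesssim\gamma^2g^{-3}\ell_1^{2\alpha}$ in the $(\phi_l,\phi_j)$ plane. ∎

## IV. EFFECT OF SPECTATORS ON SPIN MEMORY

### A. Dynamics of a tuned transition

The bound $\varepsilon_0$ on the remainder $r_i$ is much larger than the coupling $\varepsilon$, so the remainder cannot be neglected. We show that it acts only through its golden-rule rate $\varepsilon_0^2/\vartheta$, which is small by Eq. (4).

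Call a candidate *successful* if it is tuned and Eq. (2) holds, with $c$ fixed and small.

**Lemma 4.** *Given any $\hat\phi$ for which a candidate is regular, the probabilities that it is tuned and that it is successful are both $[1+o(1)]\,2\gamma/\vartheta$.*

*Proof.* Fix all $\xi_x$ with $x\ne j$. By Eq. (8), the condition $|F|\le\gamma$ defines an interval of $\xi_j$ of length $2\gamma[1+o(1)]$. This interval lies inside the cell unless $\xi_0$ is within $O(g^{2-\nu})$ of a cell edge, which has probability $o(1)$. It remains to prove Eq. (2) on the whole interval, for all but a fraction $o(1)$ of the $\xi_x$ with $x\neq j$.

*Step 1: a family of exactly tuned fields.* Consider the lines $\xi_x=\zeta_x+zu_x$, $x\ne j$, with $z=\xi_0$. The real segments $|z|\le\vartheta/2$ of these lines cover the cube of fine fields and fill $3^m$ times its volume. It suffices to treat all but a fraction $o(1)$ of each segment.

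On each line choose $\xi_j=z+b(z)$ so that $F=0$, and put $e=e_0=e_1$. By Rouché's theorem $b$ is analytic for $|z|<3\vartheta$, with $|b|\lesssim g^{2-\nu}$. For $|z|\le2\vartheta$, both $b$ and $\Theta_0$ have $z$-derivative $o(1)$, and both are real for real $z$. Along the line,

$$p_Y(z)=\text{const}-z\,\mathcal N_Y+b(z)\mathbf 1_{j\in Y}-\Theta_0 ,$$

with a real constant. Equation (5) then gives

$$\operatorname{Im}K(z)\le-\tfrac12\operatorname{Im}z\qquad\text{for }|z|<2\vartheta,\ \operatorname{Im}z>0 .$$

*Step 2: spectral averaging.* For a real vector $y$ of norm at most 2, the function $G(z)=(y,K^{-1}y)$ is analytic in this half-disc and satisfies

$$\operatorname{Im}G\ge\tfrac12\operatorname{Im}z\,\|K^{-1}y\|^2,\qquad|G|\lesssim1/\operatorname{Im}z .$$

Let an overbar denote the average over $z=z_0+i\gamma$ with real $|z_0|\le\vartheta/2$. For any nonnegative harmonic function $h$ on the half-disc, $\overline h\lesssim h(i\vartheta)$. This follows from the Poisson formula in the rectangle $|\operatorname{Re}z|<\vartheta$, $\gamma<\operatorname{Im}z<3\vartheta/2$.

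Apply this to $\operatorname{Im}G$ and to $\operatorname{Re}[(G/i)^s]\ge\cos(\pi s/2)|G|^s$. With polarization we obtain, for all configurations $Y,Y'$,

$$\overline{\|K^{-1}|Y\rangle\|^2}\lesssim\frac1{\gamma\vartheta},\qquad\overline{|\langle Y|K^{-1}|Y'\rangle|^s}\lesssim\vartheta^{-s}.$$

The bound on $r_i$ in Lemma 2 is uniform in $z$, so

$$\overline{\|K^{-1}r_i\|}\lesssim\frac{\varepsilon_0}{\sqrt{\gamma\vartheta}},\qquad\overline{|(r_i,K^{-1}r_k)|^s}\lesssim\Big(\frac{\varepsilon_0^2}\vartheta\Big)^s .$$

By Eq. (4), for all but a fraction $o(1)$ of the points $z_0$,

$$\|K^{-1}r_i\|=o(1),\qquad|(r_i,K^{-1}r_k)|\le\gamma\qquad(i,k=0,1).$$

*Step 3: Rabi oscillation.* At such a point define

$$\Psi_i=|X_i\rangle-K^{-1}f_i=|X_i\rangle+\chi_i-K^{-1}r_i=|X_i\rangle+o(1).$$

Then $Q(H^\circ-E)\Psi_i=0$. By Eq. (7) and the definition of $e_i$, the component of $(H^\circ-E)\Psi_i$ on $X_k$ is

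$$(1-\delta_{ik})\Theta_{ki}-(r_k,K^{-1}r_i)=O(\gamma).$$

Now replace $z$ by $z_0$, and move $\xi_j$ anywhere in the tuned interval. This changes $H^\circ-E$ by $O(\gamma)$ in norm. For the actual sample and a real $E$, we thus have $\|(H^\circ-E)\Psi_i\|\lesssim\gamma$.

Restoring the bond $(0,j)$ gives

$$\|(H-E\mp gv_{0j})(\Psi_0\pm\Psi_1)\|\lesssim\gamma+o(1)\varepsilon=o(1)\varepsilon .$$

Up to the time $\pi/(2g|v_{0j}|)\lesssim1/\varepsilon$, the vectors $|X_0\rangle\pm|X_1\rangle$ therefore evolve as eigenvectors with energies $E\pm gv_{0j}$, with error $o(1)$. This is Eq. (2). ∎

### B. Number of successful transitions

There are $N_1\asymp\ell^{dm}$ spectator sets and $N_2\asymp g^{-3-\eta}$ sites $j$. Let $Z$ be the number of successful candidates on $\mathcal G$, and $Z=0$ off $\mathcal G$.

The event $\hat\phi_j=\hat\phi_0$ has probability $\vartheta$ and is independent of $\mathcal G$. Lemmas 2 and 4 give

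$$\mathbb EZ=[1+o(1)]\,2\gamma N_1N_2 .$$

Two candidates with $j\ne j'$ can both be tuned only if $\hat\phi_j=\hat\phi_{j'}=\hat\phi_0$, which has probability $\vartheta^2$. Fix all variables except $\xi_j$ and $\xi_{j'}$. Equation (8) and the Lipschitz bound confine each of these two to an interval of length $2\gamma[1+o(1)]$. The joint probability is thus at most $[1+o(1)](2\gamma)^2$.

Candidates with the same $j$ are covered by Lemma 3. Adding the diagonal terms,

$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le1+o(1)+O\big(g^\eta\ell_1^{2\alpha+d}\big)+O\Big(\frac1{\gamma N_1N_2}\Big).$$

The last two terms are $o(1)$ by the choice of $\kappa$ and $m$. Hence $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2=1-o(1)$, which proves Theorem 1. ∎

## V. LOWER BOUND ON THE MEMORY TIME

Now let $\alpha>d$. Choose $s\in(d/\alpha,1)$ close to $d/\alpha$ and then a small $\nu$. Reset $\delta=g^{2-\nu}$ and $\vartheta=\delta/2$. Write

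$$H=H'+\omega n_0+S_0^+B+B^\dagger S_0^-,\qquad B=g\sum_yv_{0y}S_y^- ,$$

where $H'$ describes the other spins and $\omega=\phi_0$ is independent of it.

### A. Spectrum of the surrounding spins

Let $L=[H',\cdot\,]$. Take a smooth even function $\psi$ supported in $[-1,1]$ with $\sum_{p\in\mathbb Z}\psi(x-p)=1$. Split an operator into frequency components $O_p=\psi(L/\vartheta-p)O$. For an operator depending on $\omega$ in an interval $I$, define

$$|O|^s=\sum_p\sup_{\omega\in I}\|O_p\|^s .$$

Suppose a function $G$ is supported in an interval of length $\lesssim\vartheta$ and $|G|+\vartheta^2|G''|\le a$. Writing $G(L)$ as a Fourier integral over time evolutions shows that $\|G(L)O\|\lesssim a\|O\|$. Since frequencies add in products,

$$\|O\|\le|O|,\qquad|O+O'|^s\le|O|^s+|O'|^s,\qquad|OO'|\lesssim|O||O'| .$$

Consider a product $\mu$ of spin operators on distinct sites. Under the field term it has a frequency $\omega_\mu=q\cdot\phi$, and $(L-\omega_\mu)\mu$ is its commutator with the hopping.

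Start from $\psi(L/\vartheta-p)S_y^-$ and repeatedly replace $\mu$ by $(L-\omega_\mu)^{-1}$ times this commutator. Stop according to Sec. III A, with $\Delta_i=\omega_{\mu_i}-p\vartheta$. Each inverse costs a factor $\lesssim1/|\Delta_i|$, so

$$\|(S_y^-)_p\|\lesssim\sum_{\pi\text{ stopped}}v_\pi w_k .$$

Consecutive vectors $q$ are different and both have component sum $-1$, so they are linearly independent. For $|p\vartheta|\le2M$, Lemma 1 gives $\mathbb E\|(S_y^-)_p\|^s\lesssim\delta\ln(1/\delta)$. For larger $|p|$ no branch stops before $M$, and the norm is $\lesssim(g/|p\vartheta|)^{M-1}$.

Summing over $p$, we find $\mathbb E|S_y^-|^s\lesssim\ln(1/g)$. With probability $1-o(1)$, therefore, $|B|^s\le g^{s-\nu}$. Fix such an $H'$.

### B. Removal of off-resonant couplings

Let $\lambda=1/\lceil g^{-\nu}\rceil$, and reveal the digits of $\omega$ in base $1/\lambda$ one at a time. After $k$ steps, $\omega$ is uniform in an interval $I_k$ of length $\lambda^k$. Suppose that on this interval we have unitaries with

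$$U_kHU_k^\dagger=H'+\omega n_0+D_k+S_0^+B_k+B_k^\dagger S_0^-,\qquad[D_k,n_0]=0,$$

where $B_k$ acts on the other spins. Initially $B_0=B$ and $D_0=0$. Put $\beta_k=|B_k|$, with the norm taken on $I_k$.

Call $p$ resonant if $-p\vartheta$ is within $2\lambda^{k+1}$ of $I_{k+1}$. Each $p$ is resonant for at most six of the $1/\lambda$ choices of $I_{k+1}$. By Markov's inequality, with probability $1-O(g^{\nu^2})$ the resonant part of $B_k$ satisfies

$$|B_k^{\rm res}|^s\lesssim g^{-\nu^2}\lambda\beta_k^s .$$

As long as $\lambda^{k+1}\ge\vartheta$, define

$$A=S_0^+\sum_{p\text{ nonresonant}}(L+\omega)^{-1}(B_k)_p-\text{h.c.},\qquad|A|\lesssim\beta_k/\lambda^{k+1}.$$

The commutator $[A,H'+\omega n_0]$ cancels the nonresonant coupling. For small $|A|$, conjugation by $e^A$ produces further terms of norm $\lesssim|A|(|D_k|+\beta_k)$. Separating the parts that do and do not commute with $n_0$ gives

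$$\beta_{k+1}^s\lesssim\beta_k^s\Big[g^{-\nu^2}\lambda+\Big(\frac{|D_k|+\beta_k}{\lambda^{k+1}}\Big)^s\Big],\qquad|D_{k+1}|\lesssim|D_k|+\frac{\beta_k^2}{\lambda^{k+1}} .$$

There are at most $2/\nu$ steps. By induction,

$$\beta_k\lesssim g^{1-3\nu/s}\lambda^{k/s},\qquad|D_k|\lesssim g^{2-O(\nu)},\qquad|A|\lesssim g^{1-O(\nu)}.$$

The induction continues while $\lambda^k\ge g^{2-C\nu}$ for a suitable $C=C(s)$, because the second term in the bracket is then at most $\lambda$.

At the last step, $\tilde n=U_k^\dagger n_0U_k$ satisfies $\|\tilde n-n_0\|\lesssim g^{1-O(\nu)}$ and $\|[H,\tilde n]\|\lesssim g^{1+2/s-O(\nu)}$. Consequently

$$\|S_0^z(t)-S_0^z\|\lesssim g^{1-O(\nu)}+|t|\,g^{1+2/s-O(\nu)}.$$

Taking $s$ close enough to $d/\alpha$ and $\nu$ small proves Theorem 2. ∎

## VI. CONCLUSION

The condition $\alpha>3d/2$ does not protect a spin against the state of its surroundings. At strong disorder a typical spin has no conserved operator close to it, and a bounded number of spectators suffices to transfer its excitation over about $(W/\tilde V)^{3/d}$ lattice spacings. Table I compares the results.

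**Table I.** Memory time $t$ of a typical spin for $\alpha>3d/2$, with arbitrarily small corrections to exponents omitted.

| Approach | Initial states | $\tilde Vt$ | Status |
|---|---|---|---|
| Pairs and quartets [1,5] | typical | no decay found | scaling argument |
| Avalanches [8] | typical | $\exp[c\ln^2(W/\tilde V)]$ | assumes thermal regions |
| Theorem 1 | tuned product states | at most $(W/\tilde V)^{3\alpha/d}$ | proved |
| Theorem 2 | all | at least $(W/\tilde V)^{2\alpha/d}$ | proved |

For $\alpha=5$ and $d=3$, the exponents proposed in Ref. [1] for quantum information, the worst-case value of $\tilde Vt$ lies between $(W/\tilde V)^{10/3}$ and $(W/\tilde V)^5$.

Two questions remain open. The exponents $2\alpha/d$ and $3\alpha/d$ do not match. We expect the second to be exact, since it reflects the width of the Ising window, but we have not proved this. Also, the tuned states are atypical, so Theorem 1 does not determine the infinite-time ergodicity parameter of Ref. [1]. For typical states, Theorem 2 shows that the corresponding spin correlator stays close to one up to the stated time.
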